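# The Proper Forcing Axiom and the sequential order of topological groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1981 Nyikos asked whether a topological group can have sequential order strictly between $1$ and $\omega_1$. Such groups exist under CH. Their nonexistence was known for analytic groups, and in specially built models where Martin's Axiom fails. We prove that under the Proper Forcing Axiom every sequential topological group is Fréchet or has sequential order $\omega_1$. For groups of pseudocharacter at most $\omega_1$, including all countable groups, the Open Coloring Axiom suffices. We also prove that under PFA every separable Fréchet group has a coarser metrizable group topology.

## 1. Introduction

Groups are Hausdorff and need not be abelian. For a subset $A$ of a space, let $[A]_0=A$, let $[A]_{\alpha+1}$ be the set of limits of convergent sequences in $[A]_\alpha$, and take unions at limit ordinals. A space $X$ is *sequential* if $[A]_{\omega_1}=\overline A$ for all $A$. Its *sequential order* $\operatorname{so}(X)$ is the least $\alpha$ such that $[A]_\alpha=\overline A$ for all $A$. It is *Fréchet* if $\operatorname{so}(X)\le1$.

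Two problems have driven the study of convergence in groups. Malykhin asked whether every separable Fréchet group is metrizable. Nyikos [9] asked whether there is a sequential group of *intermediate order*, that is, with $1<\operatorname{so}(G)<\omega_1$.

### Previous results

* **Counterexamples.** Under CH there are groups of every sequential order (Shibakov [11, 12]). Under $\diamondsuit$ they can be countably compact (Shakhmatov and Shibakov [10]). If $\mathfrak p>\omega_1$, any countable dense subgroup of $2^{\omega_1}$ is Fréchet and not metrizable.
* **Definable groups.** A countable Fréchet group with analytic topology is metrizable (Todorčević and Uzcátegui [20]). A countable sequential group with analytic topology is metrizable or $k_\omega$, so it does not have intermediate order (Shibakov [13]).
* **Consistency.** Hrušák and Ramos-García [4] built a model in which separable Fréchet groups are metrizable. Shibakov [14] adapted their iteration so that, in addition, no group has intermediate order. Hrušák and Shibakov [5, 6] extracted from these constructions the Invariant Ideal Axiom, under which every countable sequential group is metrizable or $k_\omega$. All these models satisfy $\mathfrak p=\omega_1$.
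* **Size matters.** After adding $\omega_2$ Cohen reals to a model of $\diamondsuit$, no countable group has intermediate order, but some uncountable group does (Shibakov [15]).

To my knowledge, it was not known whether a negative answer to Nyikos's question is compatible with Martin's Axiom, even for countable groups. We show that it follows from the standard forcing axiom PFA.

### New results

Write $\psi(G)$ for the pseudocharacter of $G$.

**Theorem A (PFA).** *Every sequential topological group is Fréchet or has sequential order $\omega_1$.*

**Theorem B (OCA).** *Every sequential topological group $G$ with $\psi(G)\le\omega_1$ is Fréchet or has sequential order $\omega_1$.*

**Theorem C (PFA).** *Every separable Fréchet group has countable pseudocharacter and admits a coarser metrizable group topology.*

So under PFA the two problems come apart: Malykhin's has counterexamples, while groups of intermediate order do not exist. Theorem C is a metrization theorem that survives these counterexamples. It implies, for instance, that separable compact subspaces of Fréchet groups are metrizable.

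None of the three conclusions is provable in ZFC. For A and B this follows from [11]. For C, Shibakov [16] constructed from $\diamondsuit$ a countably compact Fréchet group that is not $\alpha_3$. It has a separable closed subgroup that is not $\alpha_3$, hence not first countable. Being countably compact, this subgroup has uncountable pseudocharacter.

### Method and credits

As in [13] and [5], we study countable families of sets that capture all convergent sequences. Our open coloring (Lemma 3.2) draws on Todorčević's proof of Nogura's conjecture [18] and on Moore's device [8] of adding a parameter to the vertices. The sets it produces are small only in an algebraic sense, and it gives no control over their closures. The argument of [13] therefore does not apply.

We get around this in Sections 4 and 6, using a minimal idempotent in a semigroup of ultrafilters. The sets $V(A)$ used there come from Ellis's $\tau$-topology (see [2]). Their use was suggested by work of Krupiński and Pillay [7] on approximate groups. Section 7 uses a group analogue of Todorčević's biorthogonal systems [19], and his method of elementary submodels as side conditions [17].

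## 2. Preliminaries

OCA is Todorčević's axiom: an open graph on a separable metrizable space either has an uncountable clique or is countably chromatic. PFA implies OCA and $\mathrm{MA}_{\omega_1}$, and OCA implies $\mathfrak b>\omega_1$ [17]. We use the last inequality in this form: for countable $I$, any $\omega_1$ functions in $\omega^I$ can be split into countably many pointwise bounded families.

A *prenorm* on a group is a function $\rho\ge0$ with $\rho(e)=0$, $\rho(x^{-1})=\rho(x)$ and $\rho(xy)\le\rho(x)+\rho(y)$. Every neighborhood of $e$ contains $\{\rho<1\}$ for some continuous prenorm $\rho$ [1, §3.3]. So for infinite $\kappa$, we have $\psi(G)\le\kappa$ if and only if some $\kappa$ continuous prenorms have $e$ as their only common zero.

Sequential spaces are countably tight. Closed subgroups and Hausdorff quotients of a sequential group are sequential, of no larger order. For a quotient homomorphism $\pi$ this follows from $\overline{\pi^{-1}A}=\pi^{-1}\overline A$ and $\pi([\pi^{-1}A]_\alpha)\subseteq[A]_\alpha$.

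**Lemma 2.1 (Nyikos [9]).** *A sequential group is Fréchet if and only if, whenever $\lim_i c^n_i=e$ for every $n$, there are $n_0<n_1<\cdots$ and $i_k$ with $c^{n_k}_{i_k}\to e$.*

*Proof.* Assume the condition. Let $x_n\to x$ and $\lim_i a^n_i=x_n$, with $a^n_i\in A$. Applying the condition to $x_n^{-1}a^n_i$ gives a sequence in $A$ converging to $x$. Thus $[A]_1$ is sequentially closed, hence closed.

Conversely, let the group be Fréchet and nondiscrete, and take $x_n\to e$ with $x_n\ne e$. Then $e$ is in the closure of $\{x_nc^n_i:n,i\in\omega\}\setminus\{e\}$. Along a sequence from this set converging to $e$, the index $n$ is unbounded. A subsequence gives the required $c^{n_k}_{i_k}$. ∎

## 3. An open coloring

Sections 3–6 prove Theorem B. Throughout them we assume OCA, and $G$ is a sequential non-Fréchet group with $\psi(G)\le\omega_1$. Fix an array $(c^n_i)$ for which the condition of Lemma 2.1 fails. Let $H$ be the countable subgroup it generates.

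**Lemma 3.1.** *There are a group topology $\mathcal T$ on $H$, finer than the subspace topology, and symmetric $\mathcal T$-open neighborhoods $O_n$ of $e$ with $O_{n+1}O_{n+1}\subseteq O_n$, such that:*

1. *each row $(c^n_i)_i$ converges to $e$ in $\mathcal T$;*
2. *a sequence that is eventually in each $O_n$ and converges in $G$ must converge to $e$ in $\mathcal T$.*

*Proof.* Take continuous prenorms $\rho_\xi\le1$ on $G$, for $\xi<\omega_1$, whose only common zero is $e$. Choose integers $f_\xi(h,n,j)$ such that $\rho_\xi(hc^n_ih^{-1})\le2^{-j}$ for all $i\ge f_\xi(h,n,j)$, where $h\in H$. Split $\omega_1$ into nonempty sets $I_l$, $l\in\omega$, with each family $\{f_\xi:\xi\in I_l\}$ pointwise bounded.

Enumerate as $\nu_0,\nu_1,\dots$ the prenorms
$$x\mapsto\sup_{\xi\in I_l}\rho_\xi(hxh^{-1})\qquad(l\in\omega,\ h\in H).$$
This family is closed under conjugation by $H$, so it defines a group topology on $H$. Every row converges to $e$ in it. Let $\mathcal T$ be its join with the subspace topology, and put
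$$O_n=\{x\in H:\nu_j(x)<2^{-n}\text{ for all }j\le n\}.$$
If $(x_k)$ is eventually in each $O_n$, then $\rho_\xi(x_k)\to0$ for every $\xi$. So its limit in $G$ can only be $e$, and (2) follows. ∎

We use the following terms. All sets are subsets of $H$.

* A *null sequence* is a sequence converging to $e$ in $\mathcal T$, possibly constant. Its set of terms is a *null range*. The union of two null ranges is a null range.
* A *barrier* is a set containing a tail of every null sequence.
* A *capturing family* is a countable family of sets such that every null range is contained in one of them.
* A *diagonal* of a sequence of sets $(F_n)$ is a sequence $x_k\in F_{n_k}$ with $n_0<n_1<\cdots$.
* $(F_n)$ is *divergent* if it has no null diagonal and each $O_m$ contains $F_n$ for all large $n$.

By Lemma 3.1(2), **no diagonal of a divergent sequence converges in $G$**. If $S$ is a null range, every sequence in $S$ or in $S^{-1}S$ has a subsequence converging in $G$. So each of these two sets meets only finitely many terms of a divergent sequence.

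Delete finitely many terms from each row so that $C_n=\{c^n_i:i\in\omega\}\subseteq O_n$. Then $(C_n)$ is divergent.

**Lemma 3.2.** *For every divergent $(F_n)$ there is a capturing family $\mathcal A$ such that, for each $A\in\mathcal A$, the set $A^{-1}A$ meets only finitely many $F_n$.*

*Proof.* Only finitely many $F_n$ contain $e$, so we may assume none does. Enumerate $H=\{h_i:i\in\omega\}$. For $f\in\omega^\omega$ put
$$D_f=\bigcup_n\{h_i\in F_n:i<f(n)\}.$$
Every injective sequence in $D_f$ has a subsequence that is a diagonal of $(F_n)$. Hence $D_f$ is sequentially closed in $G$, and so closed. Also $S^{-1}S\cap D_f$ is finite for every null range $S$.

Let $X\subseteq2^H\times\omega^\omega$ consist of the pairs $(S,f)$ such that $S$ is a null range and $S^{-1}S\cap D_f=\emptyset$. Join $(S,f)$ and $(T,g)$ if
$$S^{-1}T\cap D_f\ne\emptyset\quad\text{or}\quad T^{-1}S\cap D_g\neq\emptyset.$$
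This is an open graph without loops.

Suppose $\{(S_\alpha,f_\alpha):\alpha<\omega_1\}$ is a clique. Since $\mathfrak b>\omega_1$, we may assume that $f_\alpha\le f$ pointwise for a single $f$. Choose a neighborhood $U$ of $e$ in $G$ with $U^{-1}U\cap D_f=\emptyset$. The sets $S_\alpha\setminus U$ and $S_\alpha^{-1}S_\alpha\cap D_f$ are finite subsets of $H$. Pick $\alpha\ne\beta$ for which both agree. Then
$$S_\alpha^{-1}S_\beta\subseteq U^{-1}U\cup S_\alpha^{-1}S_\alpha\cup S_\beta^{-1}S_\beta,$$
so $S_\alpha^{-1}S_\beta\cap D_f\subseteq S_\alpha^{-1}S_\alpha$. Thus $S_\alpha^{-1}S_\beta$ misses $D_{f_\alpha}\subseteq D_f$. Symmetrically, $S_\beta^{-1}S_\alpha$ misses $D_{f_\beta}$. The two vertices are not joined, a contradiction.

By OCA, $X=\bigcup_mX_m$ where no $X_m$ contains an edge. Let $\mathcal S_{m,k}$ be the set of null ranges $S$ such that $\{f(n):(S,f)\in X_m\}$ is unbounded for every $n\ge k$.

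Every null range $S$ lies in some $\mathcal S_{m,k}$. Otherwise, choose distinct $n_m$ and integers $b_m$ such that $F_{n_m}\cap S^{-1}S=\emptyset$, and $f(n_m)<b_m$ whenever $(S,f)\in X_m$. Define $f(n_m)=b_m$ and $f=0$ elsewhere. Then $(S,f)$ belongs to $X$ but to no $X_m$.

So the sets $A_{m,k}=\bigcup\mathcal S_{m,k}$ form a capturing family. Let $S,T\in\mathcal S_{m,k}$, let $n\ge k$, and let $h_i\in F_n$. Choose $(S,f),(T,g)\in X_m$ with $f(n)>i$. These vertices are not joined, so $h_i\notin S^{-1}T$. Thus $A_{m,k}^{-1}A_{m,k}$ misses $F_n$ for all $n\ge k$. ∎

## 4. Bounded filters

For filters $\mathcal F,\mathcal G$ on $H$, let $\mathcal F\mathcal G$ be the filter generated by the sets $XY$ with $X\in\mathcal F$ and $Y\in\mathcal G$. Let $\mathcal F^{-1}=\{X^{-1}:X\in\mathcal F\}$. Write $\mathcal F\le\mathcal G$ if $\mathcal F\supseteq\mathcal G$. The product is associative and monotone. A set is *$\mathcal F$-positive* if it meets every member of $\mathcal F$.

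Call $\mathcal F$ *bounded* if it contains every $O_n$, and every capturing family has a finite subfamily whose union is in $\mathcal F$. The filter of tails of a null sequence is bounded. Boundedness passes to finer filters, inverses and finite intersections.

**Lemma 4.1.** *A filter $\mathcal F$ containing every $O_n$ is bounded if and only if there is no divergent sequence of $\mathcal F$-positive sets. A bounded filter contains every barrier. Every member of a bounded ultrafilter contains a null range.*

*Proof.* If $(F_n)$ is divergent and its terms are positive, the sets $H\setminus\bigcup_{n\ge m}F_n$ form an increasing capturing family with no member in $\mathcal F$. Conversely, if $\{A_n:n\in\omega\}$ is capturing and has no finite union in $\mathcal F$, then $(O_n\setminus\bigcup_{i\le n}A_i)$ is a divergent sequence of positive sets.

If a barrier $B$ is not in $\mathcal F$, then $(O_n\setminus B)$ is a divergent sequence of positive sets. Finally, the complement of a set containing no null range is a barrier. ∎

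**Lemma 4.2.** *If $\mathcal F$ is bounded and $(F_n)$ is divergent, there are $X_n\in\mathcal F$ such that $(X_nF_n)$ is divergent. The same holds for $(F_nX_n)$.*

*Proof.* Take $\mathcal A$ from Lemma 3.2. List as $E_0,E_1,\dots$ the finite unions of members of $\mathcal A$ that belong to $\mathcal F$. Put $X_n=O_n\cap E_0\cap\dots\cap E_n$. Each $O_m$ contains $X_nF_n$ for large $n$.

Suppose $t_k=x_kf_k$ is a null diagonal, with $x_k\in X_{n_k}$ and $f_k\in F_{n_k}$. The members of $\mathcal A$ that contain all the $t_k$ still form a capturing family. So some $E_j$ is a finite union of such members. Hence one $A\in\mathcal A$ contains every $t_k$, and contains $x_k$ for infinitely many $k$. For those $k$ we have $f_k=x_k^{-1}t_k\in A^{-1}A$, contrary to the choice of $\mathcal A$.

The second assertion follows by taking inverses. ∎

**Lemma 4.3.** *If $\mathcal F$ and $\mathcal G$ are bounded, so is $\mathcal F\mathcal G$.*

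*Proof.* The product contains every $O_n$. Suppose $(F_n)$ is a divergent sequence of $\mathcal F\mathcal G$-positive sets. Choose $X_n\in\mathcal F$ with $(X_n^{-1}F_n)$ divergent. These sets are $\mathcal G$-positive, contrary to Lemma 4.1. ∎

## 5. Trees

Write $\sigma n$ for the extension of $\sigma\in\omega^{<\omega}$ by $n$. A *divergent tree* is a family $(g_\sigma)_{\sigma\in\omega^{<\omega}}$ in $H$ such that, for every $\sigma$:

* **(T1)** $(g_\sigma^{-1}g_{\sigma n})_n$ is null;
* **(T2)** the sets $E_{\sigma,n}=\{g_{\sigma n}^{-1}g_\tau:\tau\supsetneq\sigma n\}$, $n\in\omega$, have no null diagonal.

**Lemma 5.1.** *If there is a divergent tree, then $\operatorname{so}(G)=\omega_1$.*

*Proof.* We may assume $E_{\sigma,n}\subseteq O_n$. To arrange this, work upward from the root, deleting finitely many immediate successors of each node and renumbering the rest. At a node $\tau$, we need its successors to stay in the finitely many open sets $g_{\sigma n}O_n$ with $\sigma n\subseteq\tau$. These sets contain $g_\tau$, so (T1) makes this possible.

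Now each $(E_{\sigma,n})_n$ is divergent. In particular $e\notin E_{\emptyset,n}$ for some $n$. Passing to the subtree above that node, we may also assume $g_\tau\ne g_\emptyset$ for all $\tau\ne\emptyset$. Moreover:

$(*)$ If $\tau_k\supsetneq\sigma n_k$ and $n_0<n_1<\cdots$, then $(g_{\tau_k})$ does not converge in $G$.

Indeed, otherwise the diagonal $g_{\sigma n_k}^{-1}g_{\tau_k}$ would converge in $G$, by (T1).

Fix $\alpha<\omega_1$. Take a well-founded tree $T\subseteq\omega^{<\omega}$ with rank function $r$ and $r(\emptyset)=\alpha$. Choose it so that every nonterminal $\sigma\in T$ has all $\sigma n\in T$, with $r(\sigma n)$ nondecreasing in $n$. Let $L=\{g_\tau:\tau\in T,\ r(\tau)=0\}$. By (T1), $g_\emptyset\in\overline L$. We claim that, in $G$,
$$[L]_\beta\subseteq\{g_\tau:\tau\in T,\ r(\tau)\le\beta\}.$$

Only the successor step needs proof. Let $g_{\tau_k}\to x$ with $r(\tau_k)\le\beta$. By well-foundedness there is a maximal $\sigma$ that is extended by $\tau_k$ for infinitely many $k$. On a subsequence, either $\tau_k=\sigma$, or $\tau_k\supseteq\sigma n_k$ with $n_k$ increasing. In the second case $(*)$ gives $\tau_k=\sigma n_k$ for all large $k$. In both cases $x=g_\sigma$ and $r(\sigma)\le\beta+1$. This proves the claim.

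Thus $g_\emptyset\notin[L]_\beta$ for $\beta<\alpha$, and $\operatorname{so}(G)\ge\alpha$. ∎

It remains to construct a divergent tree. We split according to the following statement.

$(\dagger)$ *For every capturing family, some finite union of left translates of its members is a barrier.*

**Lemma 5.2.** *If $(\dagger)$ fails, there is a divergent tree.*

*Proof.* Let $\mathcal A$ witness the failure, and list all left translates of its members as $L_0,L_1,\dots$. Fix an injection $N:\omega^{<\omega}\to\omega$, and put $g_\emptyset=e$. Given $g_\sigma$, the set $g_\sigma^{-1}\bigcup_{m\le N(\sigma)}L_m$ is not a barrier. Choose a null sequence $(x_n)$ outside it and put $g_{\sigma n}=g_\sigma x_n$. This gives (T1).

Suppose $g_{\sigma n_k}^{-1}g_{\tau_k}$ is a null diagonal of $(E_{\sigma,n})_n$. Then $(g_\sigma^{-1}g_{\tau_k})$ is null, so a single $L_m$ contains every $g_{\tau_k}$. The immediate predecessors of the $\tau_k$ are distinct, so one of them has $N$-value at least $m$. The corresponding $g_{\tau_k}$ is not in $L_m$, a contradiction. ∎

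## 6. The case $(\dagger)$

Assume $(\dagger)$ throughout this section.

### A bounded idempotent

Let $\mathcal B$ be the filter of barriers. Let $\mathcal D$ be the filter generated by the sets
$$D=B_1^{-1}B_1\cup\dots\cup B_r^{-1}B_r,\qquad\text{where }B_1\cup\dots\cup B_r\in\mathcal B. \tag{1}$$
By taking common refinements, we see that these sets form a filter base. They are symmetric and contain $e$.

**Lemma 6.1.** *$\mathcal D$ is bounded, and $\mathcal W=\mathcal B\mathcal D$ satisfies $\mathcal W\mathcal W\le\mathcal W$.*

*Proof.* Since $O_{n+1}$ is a barrier, $O_n\in\mathcal D$. Given a divergent $(F_n)$, take $\mathcal A$ from Lemma 3.2. By $(\dagger)$, some finite union $\bigcup_jx_jA_j$ with $A_j\in\mathcal A$ is a barrier. Then $\bigcup_jA_j^{-1}A_j$ belongs to $\mathcal D$ and meets only finitely many $F_n$. By Lemma 4.1, $\mathcal D$ is bounded.

We next show that for every bounded filter $\mathcal N$,
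$$\mathcal N\mathcal B\le\mathcal B\mathcal D,\qquad\mathcal B\mathcal N\le\mathcal D\mathcal B,\qquad\mathcal B\mathcal N\mathcal B\le\mathcal D\mathcal B\mathcal D. \tag{2}$$
Fix $B\in\mathcal B$ and $D$ as in (1). Discard each $B_j$ that contains no null range; the union of the others is still a barrier. Choose a null sequence with infinitely many terms in each remaining $B_j$, and let $\mathcal K$ be its filter of tails.

Every $K\in\mathcal K$ meets each $B_j$, so $B_j\subseteq KD$. Therefore $KD$ and its inverse $DK^{-1}$ are barriers. By Lemmas 4.3 and 4.1, there are $N\in\mathcal N$ and $K\in\mathcal K$ such that $NK$, $K^{-1}N$ and $K^{-1}NK$ all lie in $B$. Then
$$N(KD)\subseteq BD,\qquad(DK^{-1})N\subseteq DB,\qquad(DK^{-1})N(KD)\subseteq DBD.$$
This proves (2). Applying (2) four times, with $\mathcal N=\mathcal D$ or $\mathcal D^3$, gives
$$(\mathcal B\mathcal D\mathcal B)\mathcal D\le(\mathcal D\mathcal B)\mathcal D^2\le\mathcal B\mathcal D^3\le\mathcal D\mathcal B\le\mathcal B\mathcal D.\qquad∎$$

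Let $\beta H$ be the compact space of ultrafilters on the set $H$. For $Y\subseteq H$ and $p,q\in\beta H$, put
$$Y/q=\{g\in H:g^{-1}Y\in q\},\qquad p*q=\{Y:Y/q\in p\}.$$
The operation $*$ is associative, $p\mapsto p*q$ is continuous, and $(Y/q)/p=Y/(p*q)$. It is related to the filter product by
$$p*q\le pq,\qquad q\le p^{-1}(p*q). \tag{3}$$
For the first, if $X\in p$ and $Y\in q$, then $X\subseteq(XY)/q$. For the second, if $X\in p$ and $Z\in p*q$, pick $x\in X\cap Z/q$; then $X^{-1}Z\supseteq x^{-1}Z\in q$.

By Lemma 6.1 and (3), $\Sigma=\{p\in\beta H:p\le\mathcal W\}$ is a closed subsemigroup. It contains every bounded ultrafilter, since $\mathcal B\le\mathcal W$. Like every compact Hausdorff right topological semigroup, $\Sigma$ has an idempotent $u$ such that
$$\Gamma=u*\Sigma*u$$
is a group with identity $u$ [3, Theorem 1.59 and Corollary 2.6]. We write $\bar p$ for the inverse of $p$ in $\Gamma$, to distinguish it from the filter $p^{-1}$.

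**Lemma 6.2.** *$u$ is bounded, and the bounded elements of $\Gamma$ form a subgroup.*

*Proof.* For $D$ as in (1), we have $\bigcup_jB_jD\in\mathcal W$. So some $X=B_jD$ is in $u$, and $X^{-1}X\subseteq D^3$. Thus $u^{-1}u\le\mathcal D^3$. By (3), $u\le u^{-1}(u*u)=u^{-1}u$, so $u$ is bounded. The rest follows from Lemma 4.3, since (3) gives $p*q\le pq$ and $\bar p\le p^{-1}u$. ∎

### Neighborhoods in $\Gamma$

Call $A\subseteq H$ *stable* if $A\in u$ and $A\subseteq A/u$. If $X\in u$, then $X\cap X/u$ is stable, so the stable sets form a base of $u$. For stable $A$ put
$$V(A)=\{\gamma\in\Gamma:A\cap A/\gamma\ne\emptyset\}.$$
This set contains $u$ and is monotone in $A$.

**Lemma 6.3.** *Let $A$ be stable.*

1. *If $\gamma\in V(A)$, then $\bar\gamma\in V(A)$.*
2. *If $p\in V(A)$, there is a stable $A'$ with $p*V(A')\subseteq V(A)$.*
3. *For every sequence $(\gamma_n)$ in $\Gamma$, there is $m$ such that $\bar\gamma_m*\gamma_n\in V(A)$ for infinitely many $n$.*

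*Proof.* (1) Take $g\in A\cap A/\gamma$. By stability, $g\in A/u=(A/\bar\gamma)/\gamma$. So $g^{-1}A$ and $g^{-1}(A/\bar\gamma)$ both belong to $\gamma$. Hence $A$ meets $A/\bar\gamma$.

(2) By (1), take $g\in A\cap A/\bar p$. Since $A$ is stable and $A/\bar p=(A/\bar p)/u$, the set $g^{-1}(A\cap A/\bar p)$ belongs to $u$. Let $A'$ be a stable subset of it.

Given $\gamma\in V(A')$, take $x\in A'\cap A'/\bar\gamma$. Then $gx\in A$, and $(gx)^{-1}(A/\bar p)\supseteq x^{-1}A'\in\bar\gamma$. So $gx\in A/(\bar\gamma*\bar p)$. Thus $\bar\gamma*\bar p\in V(A)$, and (1) gives $p*\gamma\in V(A)$.

(3) Let $r\in\Sigma$ be the limit of $(\bar\gamma_n)$ along a nonprincipal ultrafilter $\mathcal U$ on $\omega$. Put $\gamma=u*r*u$, so that $u=u*(r*\bar\gamma)$. For any stable $B$ there is therefore $g\in B$ with $g^{-1}B\in r*\bar\gamma$. By continuity, $g^{-1}B\in\bar\gamma_n*\bar\gamma$ for $\mathcal U$-many $n$. Hence
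$$\bar\gamma_n*\bar\gamma\in V(B)\quad\text{for $\mathcal U$-many }n.$$
Taking $B=A$, choose $m$ with $p=\bar\gamma_m*\bar\gamma\in V(A)$. Choose $A'$ as in (2). Taking $B=A'$ and using (1), we get $\gamma*\gamma_n\in V(A')$ for $\mathcal U$-many $n$. For these $n$, $\bar\gamma_m*\gamma_n=p*\gamma*\gamma_n\in V(A)$. ∎

For $V\subseteq\Gamma$ put $Y/V=\bigcap_{\gamma\in V}Y/\gamma$. Call a pair $(Y,A)$ *good* if $A$ is stable and $Y/V(A)\in u$.

**Lemma 6.4.** *Let $(Y,A)$ be good.*

1. *$(Y\cap AA^{-1}A,\,A)$ is good.*
2. *If $p\in\Gamma$, $A'$ is stable and $p*V(A')\subseteq V(A)$, then*
$$\{x\in Y:(x^{-1}Y,A')\text{ is good}\}\in p.$$

*Proof.* (1) Every $\gamma\in V(A)$ contains $A^{-1}A$. So $A\subseteq(AA^{-1}A)/V(A)$.

(2) Since $p=p*u\in V(A)$, we have $Y/p\in u$, so $Y\in u*p=p$. Since $Y/V(A)\in u=p*\bar p$, the set $Z=(Y/V(A))/\bar p$ belongs to $p$. For each $\gamma\in V(A')$,
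$$Z\subseteq\big(Y/(p*\gamma)\big)/\bar p=Y/\gamma .$$
Hence $Y/V(A')\in p=p*u$. This says that, for $p$-many $x$, the set $x^{-1}(Y/V(A'))=(x^{-1}Y)/V(A')$ belongs to $u$. ∎

The point of (2) is that a single $A'$ works for all these $x$.

### The construction

**Lemma 6.5.** *If $(\dagger)$ holds, there is a divergent tree.*

*Proof.* Let $c_n$ be an ultrafilter containing the tails of the row $(c^n_i)_i$. It is bounded and contains $C_n$. Then $\gamma_n=u*c_n*u$ is a bounded element of $\Gamma$.

We construct points $g_\sigma$, stable sets $A_\sigma$, and, for $\sigma\ne\emptyset$, sets $Y_\sigma$, such that:

* (i) $(Y_{\sigma j},A_\sigma)$ is good for every $j$;
* (ii) for $\sigma\neq\emptyset$, each $x=g_\sigma^{-1}g_{\sigma i}$ satisfies $x\in Y_\sigma$ and $xY_{\sigma i}\subseteq Y_\sigma$.

By induction, (ii) implies $g_\sigma^{-1}g_\tau\in Y_\sigma$ whenever $\tau\supsetneq\sigma\ne\emptyset$.

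Start with $g_\emptyset=g_{\langle j\rangle}=e$ and $A_\emptyset=Y_{\langle j\rangle}=H$.

Suppose $A_\sigma$ and all $g_{\sigma j}$ and $Y_{\sigma j}$ are defined. By Lemma 6.3(3), there are $m$ and $n_0<n_1<\cdots$ such that, with $q=\bar\gamma_m$,
$$p_j:=q*\gamma_{n_j}=q*c_{n_j}*u\in V(A_\sigma)\quad\text{for all }j.$$
By Lemma 6.2, $q$ and all the $p_j$ are bounded.

Apply Lemma 4.2 to the divergent sequence $(C_{n_j})_j$ twice: on the left with $q$, and then on the right with the bounded filter $u\cap(uuu^{-1}u)$. We get sets $Q_j\in q$ and stable sets $A_j$ such that the sequence
$$Z_j=Q_j\,C_{n_j}\,\big(A_j\cup A_jA_jA_j^{-1}A_j\big)$$
is divergent. By Lemma 6.3(2), we may shrink $A_j$ so that $p_j*V(A_j)\subseteq V(A_\sigma)$.

By (3) and Lemma 6.4(2), the set
$$Q_jC_{n_j}A_j\ \cap\ \{x\in Y_{\sigma j}:(x^{-1}Y_{\sigma j},A_j)\text{ is good}\}$$
belongs to $p_j$. By Lemma 4.1 it contains a null sequence $(x_{j,i})_i$. Put
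$$A_{\sigma j}=A_j,\qquad g_{\sigma ji}=g_{\sigma j}x_{j,i},\qquad Y_{\sigma ji}=x_{j,i}^{-1}Y_{\sigma j}\cap A_jA_j^{-1}A_j .$$
Then (ii) holds at $\sigma j$, and so does (i), by Lemma 6.4(1). This completes the recursion.

Condition (T1) is clear. For (T2), in the notation of the step at $\sigma$,
$$E_{\sigma,j}\subseteq\bigcup_ix_{j,i}\big(\{e\}\cup Y_{\sigma ji}\big)\subseteq Z_j,$$
and $(Z_j)$ has no null diagonal. ∎

Lemmas 5.1, 5.2 and 6.5 prove **Theorem B**.

## 7. Almost biorthogonal systems

We now drop the standing notation of Sections 3–6. An *almost biorthogonal system* in a group $G$ is a sequence $(y_\alpha,\rho_\alpha)_{\alpha<\omega_1}$ of points and continuous prenorms such that, for every $\alpha$,
$$\rho_\alpha(y_\alpha)=1,\qquad\sum_{\beta\ne\alpha}\rho_\alpha(y_\beta)\le\tfrac1{100}.$$

**Proposition 7.1 (PFA).** *Every countably tight group $G$ of uncountable pseudocharacter has an almost biorthogonal system.*

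*Proof.* Fix a large regular cardinal $\theta$. A *node* is a quadruple $(M,y,\rho,r)$ in which:

* $M\prec H(\theta)$ is countable and contains the topological group $G$ as an element;
* $y$ lies in every neighborhood of $e$ that belongs to $M$;
* $\rho$ is a continuous prenorm with $\rho(y)=1$, and $r\in\omega$.

A condition of $\mathbb P$ is a finite set of nodes $a_j=(M_j,y_j,\rho_j,r_j)$, $j<n$, such that
$$a_i\in M_j\ \text{ for } i<j,\qquad\text{and}\qquad\sum_{i<j}\rho_j(y_i)<r_j\ \text{ for all } j.$$
Order $\mathbb P$ by reverse inclusion. Since $\psi(G)>\omega$, any condition belonging to a model $M$ as above can be extended by a node with first coordinate $M$.

*$\mathbb P$ is proper.* Let $M^*$ be a countable elementary submodel of a much larger $H(\lambda)$ containing $\mathbb P$, $G$ and $\theta$. Put $M=M^*\cap H(\theta)$. It suffices to show that any condition having a node with model $M$ is $M^*$-generic. So let $\mathcal E\in M^*$ be dense and open, and let $q=\{a_0,\dots,a_{n-1}\}\in\mathcal E$ have $M_k=M$. We find a member of $\mathcal E\cap M^*$ compatible with $q$.

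Let $T_n$ be the set of tuples $(y'_k,\dots,y'_{n-1})$ arising from conditions $\{a_0,\dots,a_{k-1},a'_k,\dots,a'_{n-1}\}\in\mathcal E$, listed in increasing order. For $j=n-1,\dots,k$ define
$$T_j=\big\{t\in G^{j-k}:e\in\overline{\{y:t^\frown y\in T_{j+1}\}}\big\}.$$
All these sets belong to $M$.

By downward induction, $(y_k,\dots,y_{j-1})\in T_j$. Indeed, the set $\{y:(y_k,\dots,y_{j-1},y)\in T_{j+1}\}$ belongs to $M_j$ and contains $y_j$. So it meets every neighborhood of $e$ in $M_j$, and by elementarity it meets every neighborhood of $e$. In particular, the empty tuple is in $T_k$.

By countable tightness and elementarity, if $Y\in M$ and $e\in\overline Y$, then $e\in\overline{Y\cap M}$. So for any neighborhood $U$ of $e$, we can successively choose $y'_k,\dots,y'_{n-1}\in U\cap M$ forming a tuple in $T_n$. Take $U$ so small that
$$\sum_{i<j}\rho_j(y_i)+\sum_{k\le i<n}\rho_j(y'_i)<r_j\qquad(k\le j<n).$$
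By elementarity, the tuple arises from some $q'\in\mathcal E\cap M$. Then $q\cup q'$ is a condition. This proves properness.

Apply PFA to the dense sets of conditions having a model that contains $\xi$, for $\xi<\omega_1$. We obtain an increasing $\omega_1$-sequence of nodes $(M_\alpha,y_\alpha,\rho_\alpha,r_\alpha)$. For $\beta>\alpha$ we have $\rho_\alpha\in M_\beta$, so $\rho_\alpha(y_\beta)=0$. Also $\sum_{\beta<\alpha}\rho_\alpha(y_\beta)\le r_\alpha$.

For each limit $\alpha$, choose $\xi(\alpha)<\alpha$ with $\sum_{\xi(\alpha)\le\beta<\alpha}\rho_\alpha(y_\beta)\le1/100$. By Fodor's lemma, $\xi$ is constant on a stationary set. Restricting to that set gives the system. ∎

**Proposition 7.2 ($\mathrm{MA}_{\omega_1}$).** *A separable Fréchet group has no almost biorthogonal system.*

*Proof.* Suppose $(y_\alpha,\rho_\alpha)$ is such a system in $G$, and let $H$ be a countable dense set. We shall contradict countable tightness.

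**Step 1: convergent sequences.** Put $\nu_\beta=\rho_{2\beta}+2\rho_{2\beta+1}$. Say that $h\in G$ has *color* $j\in\{0,1,2\}$ at $\beta$ if $|\nu_\beta(h)-j|<1/10$.

For finite $F\subseteq\omega_1$, put $v(F)=\prod_{\alpha\in F}y_{2\alpha}$ and $w(F)=\prod_{\alpha\in F}y_{2\alpha+1}$, in increasing order. Up to an error of $3/100$, the values $\nu_\beta(v(F))$ and $\nu_\beta(w(F))$ are $1$ and $2$ if $\beta\in F$, and are both $0$ otherwise.

Write each $\delta<\omega_1$ as an increasing union of finite sets $F_n$. Choose $h^n_i\in H$ with $\lim_ih^n_i=v(F_n)$, and apply Lemma 2.1 to $h^n_iv(F_n)^{-1}$. Do the same for $w$. This gives points $x_{\delta,k},z_{\delta,k}\in H$, a subsequence $(v_{\delta,k})_k$ of $(v(F_n))_n$, and a subsequence $(w_{\delta,k})_k$ of $(w(F_n))_n$, such that
$$s_{\delta,k}:=x_{\delta,k}v_{\delta,k}^{-1}\to e,\qquad t_{\delta,k}:=z_{\delta,k}w_{\delta,k}^{-1}\to e.$$
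Consequently:

* (a) if $\beta<\delta$, then for large $k$ the points $x_{\delta,k}$ and $z_{\delta,k}$ have colors $1$ and $2$ at $\beta$, respectively;
* (b) if $\beta\ge\delta$, then for large $k$ both have color $0$ at $\beta$;
* (c) if $\beta\ge\delta$, then $\nu_\beta(v_{\delta,k}),\nu_\beta(w_{\delta,k})\le3/100$ for every $k$.

**Step 2: a ccc poset.** Fix distinct $r_\delta\in2^\omega$ for $\delta<\omega_1$. Let $d(\delta,\eta)$ be the first place where $r_\delta$ and $r_\eta$ differ.

A condition $p$ consists of a finite set $F_p\subseteq\omega_1$ and an assignment, to each pair $\delta<\eta$ in $F_p$, of integers $k,l\ge d(\delta,\eta)$ such that
$$|\nu_\beta(x_{\delta,k})-\nu_\beta(z_{\eta,l})|>\tfrac12\qquad\text{for all }\beta\in F_p. \tag{4}$$
An extension enlarges the set and keeps the old assignments.

Consider uncountably many conditions. After thinning out, we may assume the following.

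* The sets $F_p$ form a $\Delta$-system with root $R$, and the assignments agree on $R$.
* The sets $F_p\setminus R$ are nonempty, have the same size and lie above $R$. Of any two, one lies entirely below the other; we write $p<q$ accordingly.
* The finite set of pairs $(x_{\delta,k},z_{\eta,l})\in H^2$ used by a condition is the same for all the conditions.

By the last item, the assignments of $p$ and of $q$ already satisfy (4) on $F_p\cup F_q$. To amalgamate $p<q$, we need only handle pairs with $\delta\in F_p\setminus R$ and $\eta\in F_q\setminus R$.

The *$k$-type* of $p$ lists, for the elements $\delta$ of $F_p\setminus R$ in increasing order, three things: the string $r_\delta{\restriction}k$, the point $x_{\delta,k}$, and whether $x_{\delta,k}$ has color $0$ or $1$ at every member of $F_p$. There are countably many types. So a countable set $P_0$ of our conditions realizes every $k$-type that occurs, for every $k$.

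Choose $q$ above all of $P_0$, and then $p^*>q$. By (a) and (b), choose $k$ so large that for each $\delta\in F_{p^*}\setminus R$:

* $d(\delta,\eta)<k$ for all $\eta\in F_q\setminus R$;
* $x_{\delta,k}$ has color $1$ throughout $F_q$, and color $0$ or $1$ at each member of $F_{p^*}$.

Take $p\in P_0$ with the same $k$-type as $p^*$. Let $\delta\in F_p\setminus R$ and $\eta\in F_q\setminus R$. Then $\delta<\eta$ and $d(\delta,\eta)<k$. Moreover, $x_{\delta,k}$ has color $1$ throughout $F_q$, and color $0$ or $1$ at each member of $F_p$.

For large $l\ge k$, the point $z_{\eta,l}$ has color $2$ at the members of $F_p\cup F_q$ below $\eta$. It has color $0$ at the other members, all of which lie in $F_q$. So $x_{\delta,k}$ and $z_{\eta,l}$ have different colors at every member of $F_p\cup F_q$, and (4) holds there. Thus $p$ and $q$ are compatible, and the poset is ccc.

**Step 3: failure of tightness.** Every singleton $\{\delta\}$ is a condition. By the ccc, there is therefore a condition below which all the sets $\{p:F_p\not\subseteq\xi\}$, $\xi<\omega_1$, are dense. So $\mathrm{MA}_{\omega_1}$ gives an uncountable $\Omega\subseteq\omega_1$ and, for each pair $\delta<\eta$ in $\Omega$, integers $k,l\ge d(\delta,\eta)$ satisfying (4) for all $\beta\in\Omega$. With these integers put
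$$g_{\delta\eta}=s_{\delta,k}^{-1}\,t_{\eta,l}=v_{\delta,k}\,x_{\delta,k}^{-1}\,z_{\eta,l}\,w_{\eta,l}^{-1},$$
and let $E$ be the set of all $g_{\delta\eta}$.

If $\beta\in\Omega$ and $\beta\ge\eta$, then (4) and (c) give $\nu_\beta(g_{\delta\eta})>1/2-6/100$. Hence no countable subset of $E$ has $e$ in its closure.

On the other hand, let $U$ be a neighborhood of $e$. For each $\delta\in\Omega$, choose $n_\delta$ such that $s_{\delta,k},t_{\delta,k}\in U$ for all $k\ge n_\delta$. There are $\delta<\eta$ in $\Omega$ with $n_\delta=n_\eta=n$ and $r_\delta{\restriction}n=r_\eta{\restriction}n$. Then $d(\delta,\eta)\ge n$, so $g_{\delta\eta}\in U^{-1}U$. Thus $e\in\overline E$, contradicting countable tightness. ∎

## 8. Proofs of Theorems A and C

*Proof of Theorem C.* Let $G$ be separable and Fréchet. Propositions 7.1 and 7.2 give $\psi(G)\le\omega$. Take continuous prenorms $\rho_n$ whose only common zero is $e$, and a countable dense subgroup $H$.

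The countably many prenorms $x\mapsto\rho_n(hxh^{-1})$, with $h\in H$, define a coarser metrizable topology. To see that it is a group topology, it suffices to check that conjugation by each $g\in G$ is continuous at $e$. Given one of these prenorms $\rho$ and $\varepsilon>0$, write $g=vh$ with $h\in H$ and $\rho(v)<\varepsilon$. Then $\rho(gxg^{-1})\le2\varepsilon+\rho(hxh^{-1})$, as required. ∎

*Proof of Theorem A.* Let $G$ be sequential and not Fréchet. By Lemma 2.1, it has a separable closed subgroup that is not Fréchet. So we may assume that $G$ has a countable dense subgroup $H$. If $\psi(G)\le\omega_1$, apply Theorem B.

Otherwise, Proposition 7.1 gives an almost biorthogonal system $(y_\alpha,\rho_\alpha)$. Put
$$N=\{x\in G:\rho_\alpha(hxh^{-1})=0\text{ for all }\alpha<\omega_1\text{ and }h\in H\}.$$
This is a closed subgroup normalized by the dense subgroup $H$, so it is normal. The prenorms in its definition induce continuous prenorms on $G/N$ whose only common zero is the identity. Hence $\psi(G/N)\le\omega_1$, and the system descends to an almost biorthogonal system in $G/N$.

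The group $G/N$ is separable and sequential. By Proposition 7.2 it is not Fréchet. Theorem B now gives
$$\operatorname{so}(G)\ge\operatorname{so}(G/N)=\omega_1.\qquad∎$$
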